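# The Bridge Theorem and the Addition Theorem for locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebraic entropy of every continuous endomorphism of a locally compact abelian group equals the topological entropy of its Pontryagin dual. This answers a question of Dikranjan and Giordano Bruno. The result follows from a volume comparison that holds uniformly for all finite families of homomorphisms into a unimodular group. The comparison also gives a Bridge Theorem for arbitrary semigroup actions and for non-abelian unimodular groups. We deduce a Strong Bridge Theorem on the whole category of locally compact abelian groups. Finally, we prove the Addition Theorem for topological entropy on all locally compact groups, and hence for algebraic entropy on all locally compact abelian groups.

## 1. Introduction

Groups are locally compact and Hausdorff, with no countability assumption, and homomorphisms are continuous. LCA means locally compact abelian. Unless another point is specified, "neighbourhood" means neighbourhood of the identity. We write $m_X$ for a left Haar measure on $X$. The measures on an LCA group and its dual are normalised so that Plancherel's formula holds. We put $1/\infty=0$ and $\log 0=-\infty$.

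For an endomorphism $\psi$ of $X$, let $C_n(\psi,V)=\bigcap_{i=0}^{n-1}\psi^{-i}(V)$. The topological entropy of $\psi$, and the algebraic entropy of an endomorphism $\phi$ of an LCA group $G$, are

$$h_{\rm top}(\psi)=\sup_V\limsup_{n\to\infty}\frac{-\log m_X(C_n(\psi,V))}{n},$$

$$h_{\rm alg}(\phi)=\sup_U\limsup_{n\to\infty}\frac{\log m_G(U+\phi U+\dots+\phi^{n-1}U)}{n},$$

where $U,V$ run over compact neighbourhoods. Since $C_n(\psi,V)\subseteq V$, a right Haar measure gives the same $h_{\rm top}$.

### 1.1 Previous results

The *Bridge Theorem* is the equality $h_{\rm alg}(\phi)=h_{\rm top}(\widehat\phi)$. Dikranjan and Giordano Bruno [7] introduced a functorial refinement, the *Strong Bridge Theorem*, and proved it for these entropies when $G$ is discrete and torsion. In [7, §7] they ask whether the Bridge Theorem and its strong form hold for all LCA groups. To my knowledge, the best previous results on the equality are the following.

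* **Discrete $G$.** After work of Weiss [18] and Peters [15], it was proved in [4]. It was extended to actions of cancellative right amenable monoids in [9].
* **Totally disconnected $\widehat G$.** It was proved in [5] and extended to semigroup actions in [12].
* **Arbitrary $G$, invertible maps.** Peters [16] stated it for automorphisms, with a proof later found to have gaps (see [7, §1.3]). Virili [17] proved it for actions of amenable groups.

The *Addition Theorem* is the equality $h(\psi)=h(\psi|_N)+h(\psi_{X/N})$ for a closed normal subgroup $N$ with $\psi(N)\subseteq N$. For $h_{\rm top}$ it is known for compact groups [19, 2, 9], and for totally disconnected groups when $\psi(N)=N$ and $\ker\psi\subseteq N$ [13]. Further special cases are in [8], where the general case is recorded as open even for abelian groups; see also the recent summary in [14, Lemma 2.7]. For $h_{\rm alg}$ it is known for discrete abelian groups [6].

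### 1.2 New results

We first define the algebraic side for a group that need not have a dual group.

Let $P(Y)$ be the convex set of continuous positive definite functions $f$ on $Y$ with $f(1)=1$, with the compact-open topology. A *face* is a non-empty convex subset $F$ such that $tf+(1-t)g\in F$, with $f,g\in P(Y)$ and $0<t<1$, implies $f,g\in F$. As in Akemann's non-commutative topology (see [1]), compact faces play the role of compact subsets of the dual.

A *coupling* of $F$ is a function $\Phi\in P(Y^n)$ whose restriction to each of the $n$ coordinate subgroups lies in $F$. For a homomorphism $\Psi=(\psi_1,\dots,\psi_n)\colon X\to Y^n$, put

$$C(\Psi,V)=\bigcap_{i=1}^n\psi_i^{-1}(V),\qquad T(\Psi,F)=\{\Phi\circ\Psi:\ \Phi\text{ a coupling of }F\}\subseteq P(X).$$

For $T\subseteq P(X)$, put $\operatorname{vol}T=\sup_{f\in T}\|f\|_{L^2(X)}^{-2}$. For an endomorphism $\psi$ of $X$, define

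$$h_{\rm dual}(\psi)=\sup_F\limsup_{n\to\infty}\frac1n\log\operatorname{vol}T\big((\mathrm{id},\psi,\dots,\psi^{n-1}),F\big),$$

where $F$ runs over the compact faces of $P(X)$.

When $X=\widehat G$, compact faces correspond exactly to non-empty compact subsets of $G$, the operation $T$ is the sumset, and $\operatorname{vol}$ is Haar measure (Lemma 6). Thus $h_{\rm dual}(\widehat\phi)=h_{\rm alg}(\phi)$.

For a finite-dimensional unitary representation $\sigma$ of a compact group, let $D(\sigma)=\sum_\pi(\dim\pi)^2$, summed over the inequivalent irreducible constituents of $\sigma$.

**Theorem 1 (Bridge Theorem).**

1. For every endomorphism $\phi$ of an LCA group, $h_{\rm alg}(\phi)=h_{\rm top}(\widehat\phi)$.
2. For every endomorphism $\psi$ of a unimodular group, $h_{\rm dual}(\psi)=h_{\rm top}(\psi)$.
3. For every endomorphism $\psi$ of a compact group,
$$h_{\rm top}(\psi)=\sup_\sigma\limsup_{n\to\infty}\frac1n\log D\big(\sigma\otimes(\sigma\circ\psi)\otimes\dots\otimes(\sigma\circ\psi^{n-1})\big).$$

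All three statements remain true if, on both sides, the tuples of the first $n$ iterates are replaced by an arbitrary net of finite tuples of endomorphisms, and $n$ by the length of the tuple.

The last assertion covers any action of any semigroup, along any net of non-empty finite subsets. No amenability, cancellativity or invertibility is needed. Theorem 1 comes from the following non-asymptotic statement.

**Theorem 2 (Uniform volume comparison).** Let $Y$ be unimodular and $\varepsilon>0$.

(a) For every compact face $F\subseteq P(Y)$ there is a compact neighbourhood $V\subseteq Y$ such that
$$\operatorname{vol}T(\Psi,F)\le \frac{e^{\varepsilon n}}{m_X(C(\Psi,V))}.$$

(b) For every compact neighbourhood $V\subseteq Y$ there is a compact face $F\subseteq P(Y)$ such that
$$\operatorname{vol}T(\Psi,F)\ge \frac{e^{-\varepsilon n}}{m_X(C(\Psi,V))}.$$

Each inequality holds simultaneously for all $n\geq1$, all locally compact groups $X$ and all homomorphisms $\Psi\colon X\to Y^n$.

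**Theorem 3 (Strong Bridge Theorem).** On the category of all LCA groups, $h_{\rm alg}$ and $h_{\rm top}$ are the functorial entropies of the functors $\mathfrak{prob}$ and $\mathfrak{pd}$ defined in §4. The Fourier transform is a natural norm-preserving isomorphism $\mathfrak{prob}(G)\to\mathfrak{pd}(\widehat G)$.

These are not the functors proposed in [7, §7]. For those, the Strong Bridge Theorem is false (§4).

**Theorem 4 (Addition Theorem).** Let $\psi$ be an endomorphism of a locally compact group $X$, and let $N$ be a closed normal subgroup with $\psi(N)\subseteq N$. Then
$$h_{\rm top}(\psi)=h_{\rm top}(\psi|_N)+h_{\rm top}(\psi_{X/N}).$$
If $X$ is abelian, the same formula holds for $h_{\rm alg}$.

The use of positive definite functions and convolution monoids in Bridge Theorems goes back to Peters [15, 16]; see also [17] and [9, Appendix]. The proof of Theorem 4 adapts Bowen's fibre-covering argument for compact spaces [2]. We use standard harmonic analysis as in [3, 10, 11], but no earlier Bridge or Addition Theorem. Product measures are Radon products.

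## 2. Proof of Theorem 2

Faces are hereditary in the following sense:

$$g\in F,\quad f\in P(Y),\quad cg-f\text{ positive definite for some }c>0\quad\Longrightarrow\quad f\in F.\tag{1}$$

Indeed, we may take $c>1$, and then $g=c^{-1}f+(1-c^{-1})f'$ for some $f'\in P(Y)$.

### 2.1 Part (a)

For a function $k$ on $Y$, write $k^{\otimes n}(z)=\prod_i k(z_i)$ for $z\in Y^n$.

**Lemma 5.** Let $F\subseteq P(Y)$ be a compact face and $\delta>0$. There is $k\in C_c(Y)$ with $k\ge0$ and $\int k=1$ such that, for every $n$ and every coupling $\Phi\in P(Y^n)$ of $F$,
$$\int_{Y^n}\Phi\,k^{\otimes n}\ \ge\ e^{-\delta n}.$$

*Proof.* Evaluation $P(Y)\times Y\to\mathbb C$ is continuous and $F$ is compact. So there is a neighbourhood on which $\operatorname{Re}f\ge e^{-\delta}$ for all $f\in F$. Choose a probability density $k\in C_c(Y)$ supported there, with $k(y^{-1})=k(y)$.

Write $\Phi(z)=\langle\rho(z)\xi,\xi\rangle$, where $\rho$ is a unitary representation of $Y^n$ and $\|\xi\|=1$. Let $\rho_i$ be the restriction of $\rho$ to the $i$-th coordinate subgroup. The von Neumann algebras $\mathcal M_i=\rho_i(Y)''$ commute with each other. Let $p_i$ be the projection onto $\overline{\mathcal M_i'\xi}$. Then $p_i\in\mathcal M_i$ and $p_i\xi=\xi$. Put
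$$M_i=\int_Y k(y)\rho_i(y)\,dy\in\mathcal M_i.$$
This operator is self-adjoint, because $k$ is symmetric and $Y$ is unimodular.

Let $S\in\mathcal M_i'$ with $\|S\xi\|=1$, and let $f_S=\langle\rho_i(\cdot)S\xi,S\xi\rangle$. The function
$$\|S\|^2\langle\rho_i(\cdot)\xi,\xi\rangle-f_S=\big\langle\rho_i(\cdot)(\|S\|^2-S^*S)\xi,\xi\big\rangle$$
is positive definite. Hence $f_S\in F$ by (1), and
$$\langle M_iS\xi,S\xi\rangle=\int k\operatorname{Re}f_S\ge e^{-\delta}.$$
By density, $p_iM_ip_i\ge e^{-\delta}p_i$.

The self-adjoint operators $A_i=p_iM_ip_i+(1-p_i)\in\mathcal M_i$ commute and satisfy $A_i\ge e^{-\delta}$. Therefore $A_1\cdots A_n\ge e^{-\delta n}$. The projection $p=p_1\cdots p_n$ fixes $\xi$, and $pM_1\cdots M_np=pA_1\cdots A_np$. Thus
$$\int\Phi\,k^{\otimes n}=\langle M_1\cdots M_n\xi,\xi\rangle=\langle A_1\cdots A_n\xi,\xi\rangle\ge e^{-\delta n}.\qquad\square$$

*Proof of Theorem 2(a).* Put $\delta=\varepsilon/8$ and take $k$ from Lemma 5. There are an open neighbourhood $O\subseteq Y$ and a non-negative $\tilde k\in C_c(Y)$ such that
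$$\int\tilde k\le e^\delta,\qquad k(y^{-1}z)\le\tilde k(z)\quad(y\in O,\ z\in Y).\tag{2}$$
To see this, fix a compact neighbourhood $V_0$ and a non-negative $\beta\in C_c(Y)$ equal to $1$ on $V_0\operatorname{supp}k$. Set $\tilde k=k+\gamma\beta$ with $\gamma>0$ small, and choose $O\subseteq V_0$ by uniform continuity of $k$.

Let $V\subseteq O$ be a compact neighbourhood. It depends only on $F$ and $\varepsilon$.

Let $f=\Phi\circ\Psi\in T(\Psi,F)$, with $\Phi=\langle\rho(\cdot)\xi,\xi\rangle$ as above. Let $E\subseteq C(\Psi,O)$ be compact and of positive measure, and put
$$J(z)=\int_E\big|\Phi(\Psi(x)^{-1}z)\big|\,dx\qquad(z\in Y^n).$$
We bound $\sup J$ from both sides.

For $x\in E$, Lemma 5, left invariance and (2) give
$$e^{-\delta n}\le\int\Phi(\Psi(x)^{-1}z)\,k^{\otimes n}(\Psi(x)^{-1}z)\,dz\le\int\big|\Phi(\Psi(x)^{-1}z)\big|\,\tilde k^{\otimes n}(z)\,dz.$$
Integrating over $x\in E$ and using $\int\tilde k^{\otimes n}\le e^{\delta n}$, we get
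$$\sup_zJ(z)\ge e^{-2\delta n}m_X(E).\tag{3}$$

For the upper bound we use the duality step familiar from the large sieve. Fix $z$. We have $\Phi(\Psi(x)^{-1}z)=\langle\rho(z)\xi,\rho(\Psi(x))\xi\rangle$. So there is a Borel function $c$ on $E$ with $|c|=1$ such that
$$J(z)=\langle\rho(z)\xi,\eta\rangle,\qquad\text{where }\eta=\int_Ec(x)\rho(\Psi(x))\xi\,dx.$$
By Cauchy–Schwarz and left invariance of $m_X$,
$$J(z)^2\le\|\eta\|^2\le\int_E\int_E|f(x^{-1}x')|\,dx'\,dx\le m_X(E)^{3/2}\|f\|_2.\tag{4}$$

Together, (3) and (4) give $m_X(E)\le e^{8\delta n}\|f\|_2^2$. The set $C(\Psi,O)$ is open, so inner regularity yields
$$m_X(C(\Psi,V))\le m_X(C(\Psi,O))\le e^{\varepsilon n}\|f\|_2^2.$$
This holds for every $f\in T(\Psi,F)$, which proves (a). $\square$

### 2.2 Part (b)

We construct a function that lies in a compact face and is almost supported in a small neighbourhood.

Choose a symmetric open neighbourhood $W$ with $W^4\subseteq V$. Choose a real symmetric $u\in C_c(Y)$ supported in $W$, with $\|u\|_2=1$. Let $\lambda$ be the left regular representation. Since $Y$ is unimodular, the operators
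$$L\zeta=u*\zeta,\qquad R\zeta=\zeta*u$$
on $L^2(Y)$ are bounded and self-adjoint. The operator $R$ commutes with $\lambda(Y)$.

**Spectral truncation.** For $t>0$, let $q_t$ be the indicator function of $\{s\in\mathbb R:|s|\ge t\}$. We have $L^ju=R^ju$ for all $j\ge0$. Hence $q(L)u=q(R)u$ for all continuous $q$, and then also for $q=q_t$, a bounded pointwise limit of continuous functions. Put
$$w=q_t(L)u=q_t(R)u,\qquad r=u-w.$$
An approximate identity shows that $u\in\overline{\operatorname{ran}R}=(\ker R)^\perp$. So $w\to u$ as $t\to0$. Fix $t$ such that $w\neq0$ and
$$1+\|r\|_2^2/\|w\|_2^4\le e^\varepsilon.$$
Let $g(y)=\langle\lambda(y)w,w\rangle/\|w\|_2^2$. Then $g\in P(Y)$.

**The face.** The set $P(Y)$ is affinely identified with the state space of $C^*(Y)$, say by $f\mapsto\omega_f$. By Raikov's theorem [3, 13.5.2], the compact-open topology corresponds to the weak\* topology.

Regard $u$ as a self-adjoint element of $C^*(Y)$. Let $b\in C^*(Y)$ be its image under the functional calculus for $s\mapsto\min(1,|s|/t)$, and put
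$$F=\{f\in P(Y):\omega_f(b)=1\}.$$
Since $\lambda(b)w=w$, we have $g\in F$. Since $0\le b\le1$, the set $F$ is a face. The positive functionals $\omega$ with $\|\omega\|\le1$ and $\omega(b)=1$ form a weak\* compact set, and all of them are states. So $F$ is compact. It depends only on $V$ and $\varepsilon$.

**A majorant for $|g|^2$.** The projection $q_t(R)$ commutes with $\lambda(y)$, so
$$\|w\|_2^2\,g(y)=\langle\lambda(y)u,w\rangle=\langle\lambda(y)u,u\rangle-\langle\lambda(y)u,r\rangle.$$
The unit vector $\lambda(y)u$ is supported in $yW$. If $y\notin W^2$, the first term vanishes, and therefore
$$|g(y)|^2\le\|w\|_2^{-4}\int_{yW}|r|^2=\|w\|_2^{-4}\int_Y 1_{zW}(y)\,|r(z)|^2\,dz.$$
On $W^2$ we use $|g|\le1$. Thus the measure $\mu=\delta_1+\|w\|_2^{-4}|r|^2m_Y$, where $\delta_1$ is the point mass at the identity, has total mass at most $e^\varepsilon$ and satisfies
$$|g(y)|^2\le\int_Y1_{zW^2}(y)\,d\mu(z)\qquad(y\in Y).\tag{5}$$

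**Conclusion.** The function $g^{\otimes n}$ is a coupling of $F$, so $f=\prod_i g\circ\psi_i$ lies in $T(\Psi,F)$. For $z\in Y^n$, let $B_z=\bigcap_i\psi_i^{-1}(z_iW^2)$. If $x\in B_z$, then $x^{-1}B_z\subseteq C(\Psi,W^4)$. Hence $m_X(B_z)\le m_X(C(\Psi,V))$ for all $z$.

For compact $E\subseteq X$, (5) and Tonelli's theorem give
$$\int_E|f|^2\le\int_{Y^n}m_X(E\cap B_z)\,d\mu^{\otimes n}(z)\le e^{\varepsilon n}m_X(C(\Psi,V)).$$
Since $f$ is continuous, $\|f\|_2^2$ is the supremum of the left-hand side over $E$. This proves (b). $\square$

## 3. Proof of Theorem 1

### 3.1 Abelian groups

Let $G$ be LCA. For a Radon probability measure $\nu$ on $G$, put $\widehat\nu(\chi)=\int\chi\,d\nu$. By Bochner's theorem, $\nu\mapsto\widehat\nu$ is an affine bijection onto $P(\widehat G)$. We use Plancherel's theorem in the following standard form:

$$\widehat\nu\in L^2(\widehat G)\iff\nu\text{ has a density }p\in L^2(G),\qquad\text{and then }\|\widehat\nu\|_2=\|p\|_2.\tag{6}$$

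For non-empty compact $U\subseteq G$, let $F_U=\{\widehat\nu:\nu(U)=1\}$.

**Lemma 6.**

(i) The compact faces of $P(\widehat G)$ are exactly the sets $F_U$.

(ii) $\operatorname{vol}F_U=m_G(U)$.

(iii) For homomorphisms $\phi_1,\dots,\phi_n\colon G\to H$ of LCA groups,
$$T\big((\widehat\phi_1,\dots,\widehat\phi_n),F_U\big)=F_{\phi_1U+\dots+\phi_nU}.$$

*Proof.* (i) Clearly $F_U$ is a face, and it is equicontinuous. So $\nu\mapsto\widehat\nu$ is continuous on the weak\* compact set of probability measures on $U$, and $F_U$ is compact.

Conversely, let $F$ be a compact face and put $U=\{s\in G:\widehat{\delta_s}\in F\}$. By Pontryagin duality, $s\mapsto\widehat{\delta_s}$ is a homeomorphism onto the closed set of characters in $P(\widehat G)$. So $U$ is compact.

Let $\widehat\nu\in F$ and $s\in\operatorname{supp}\nu$. By (1), the normalised restrictions of $\nu$ to compact neighbourhoods of $s$ have transforms in $F$. These transforms converge to $\widehat{\delta_s}$ as the neighbourhoods shrink. Hence $s\in U$, and so $F\subseteq F_U$. The reverse inclusion holds because $F$ is closed and convex and the finitely supported probability measures on $U$ are weak\* dense.

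(ii) A probability density $p$ supported in $U$ satisfies $1\le m_G(U)\|p\|_2^2$. If $m_G(U)>0$, the uniform density gives equality. Now apply (6).

(iii) The couplings of $F_U$ are the transforms of the probability measures $\nu$ on $U^n$. Composing $\widehat\nu$ with $(\widehat\phi_i)_i$ gives the transform of the image of $\nu$ under $(s_i)\mapsto\sum_i\phi_i(s_i)$. A continuous surjection of compact Hausdorff spaces induces a surjection on Radon probability measures, so every probability measure on $\sum_i\phi_iU$ arises in this way. $\square$

### 3.2 Compact groups

Let $K$ be compact, with $m_K(K)=1$. For a non-zero finite-dimensional unitary representation $\sigma$, put
$$F_\sigma=\{\operatorname{tr}(A\sigma(\cdot)):A\ge0,\ \operatorname{tr}A=1\}.$$

**Lemma 7.**

(i) Each $F_\sigma$ is a compact face, and every compact face of $P(K)$ lies in some $F_\sigma$.

(ii) $\operatorname{vol}F_\sigma=D(\sigma)$.

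(iii) For $\Psi\colon K\to K^n$, we have $T(\Psi,F_\sigma)=F_{(\sigma\circ\psi_1)\otimes\dots\otimes(\sigma\circ\psi_n)}$.

*Proof.* By the Peter–Weyl theorem, every $f\in P(K)$ has a unique expansion
$$f=\sum_\pi\operatorname{tr}(A_\pi\pi(\cdot)),\qquad A_\pi\ge0,\quad\sum_\pi\operatorname{tr}A_\pi=1,$$
over the irreducible representations. Say that $\pi$ *occurs* in $f$ if $A_\pi\ne0$. Then $f\in F_\sigma$ if and only if only constituents of $\sigma$ occur in $f$.

(i) This description shows that $F_\sigma$ is a face, and it is clearly compact. Suppose infinitely many $\pi$ occur in members of a compact face $F$. By (1), $F$ contains an infinite sequence of pairwise orthogonal functions. A subsequence converges uniformly. Its limit has $L^2$-norm $0$ and value $1$ at the identity, which is impossible.

(ii) Write $d_\pi=\dim\pi$. For $f\in F_\sigma$, Schur orthogonality and Cauchy–Schwarz give
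$$\|f\|_2^2=\sum_\pi\frac{\operatorname{tr}(A_\pi^2)}{d_\pi}\ge\sum_\pi\frac{(\operatorname{tr}A_\pi)^2}{d_\pi^2}\ge\frac1{D(\sigma)}.$$
Equality holds when $A_\pi=d_\pi I/D(\sigma)$ for each constituent $\pi$ of $\sigma$.

(iii) The irreducible representations of $K^n$ are the outer tensor products $\pi_1\boxtimes\dots\boxtimes\pi_n$. If such a product occurs in $\Phi$, then $\pi_i$ occurs in the $i$-th restriction of $\Phi$, because a partial trace of a non-zero positive matrix is non-zero and positive. So the couplings of $F_\sigma$ are exactly the members of $F_{\sigma\boxtimes\dots\boxtimes\sigma}$. Now compose with $\Psi$. $\square$

### 3.3 Conclusion

Let $X$ be unimodular and let $\Psi_\alpha\colon X\to X^{n_\alpha}$ be any net of tuples of endomorphisms. Put
$$a(F)=\limsup_\alpha\frac{\log\operatorname{vol}T(\Psi_\alpha,F)}{n_\alpha},\qquad \tau(V)=\limsup_\alpha\frac{-\log m_X(C(\Psi_\alpha,V))}{n_\alpha}.$$
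Fix $\varepsilon>0$. By Theorem 2(a), each $F$ has a $V$ with $a(F)\le \tau(V)+\varepsilon$. By Theorem 2(b), each $V$ has an $F$ with $\tau(V)\le a(F)+\varepsilon$. Hence $\sup_Fa(F)=\sup_V\tau(V)$.

This is statement 2 of Theorem 1, for arbitrary nets. Statement 1 follows from Lemma 6, since every compact set lies in a compact neighbourhood. Statement 3 follows from Lemma 7. $\square$

**Remark (sharpness).** The factor $e^{\varepsilon n}$ in Theorem 2(a) cannot be replaced by $e^{o(n)}$. Take $G=\mathbb Z$, $U=\{0,1\}$ and $H=\mathbb Z^k$. Use each of the $k$ coordinate embeddings $\ell$ times, so that $n=k\ell$. By Lemma 6,
$$\operatorname{vol}T(\Psi,F_U)\cdot m_{\mathbb T^k}(C(\Psi,V))=\big((\ell+1)\,m_{\mathbb T}(V)\big)^{n/\ell}.$$
For any $V$, this grows exponentially in $n$ once $\ell$ is fixed and large enough.

## 4. Proof of Theorem 3

We recall the framework of [7]. A *normed semigroup* is a semigroup with a function $v$ to $[0,\infty)$. The category $\mathfrak S^*$ consists of these and all semigroup homomorphisms. A covariant or contravariant functor $\mathcal F$ with values in $\mathfrak S^*$ defines the *functorial entropy* of an endomorphism $\phi$ of an object $Z$:
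$$\mathbf h_{\mathcal F}(\phi)=\sup_{x\in\mathcal F(Z)}\limsup_{n\to\infty}\frac1n\,v\big(x\cdot\mathcal F(\phi)(x)\cdots\mathcal F(\phi)^{n-1}(x)\big).$$
A pair of functorial entropies satisfies the Strong Bridge Theorem for Pontryagin duality if there is a natural norm-preserving isomorphism $\mathcal F_1(G)\to\mathcal F_2(\widehat G)$.

We use two variants of Peters' monoids. Write $\log^+=\max(\log,0)$.

* $\mathfrak{pd}(X)$ is $P(X)$ under pointwise multiplication, with $v(f)=\log^+\|f\|_2^{-2}$. Homomorphisms act by composition.
* $\mathfrak{prob}(G)$ is the monoid of Radon probability measures on $G$ under convolution. Here $v(\nu)=\log^+\|p\|_2^{-2}$ if $\nu$ has a density $p\in L^2$, and $v(\nu)=0$ otherwise. Homomorphisms act by push-forward.

For $\mathfrak{pd}$, fix any Haar measure on each group. For $\mathfrak{prob}(G)$, use the measure dual to the one fixed on $\widehat G$.

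*Proof of Theorem 3.* By Bochner's theorem and (6), the Fourier transform is a norm-preserving monoid isomorphism $\mathfrak{prob}(G)\to\mathfrak{pd}(\widehat G)$. It is natural because $\widehat{\phi_*\nu}=\widehat\nu\circ\widehat\phi$. It remains to identify the two entropies.

Let $\psi$ be an endomorphism of $X$. For $f\in P(X)$, put $f_n=\prod_{i<n}f\circ\psi^i$. Given $f$ and $\varepsilon>0$, choose a compact neighbourhood $V$ on which $|f|^2\ge e^{-\varepsilon}$. Then
$$\|f_n\|_2^2\ge e^{-\varepsilon n}m_X(C_n(\psi,V)).$$
Conversely, given $V$, choose $f\in P(X)$ supported in $V$, for instance a suitable coefficient of the regular representation. Then
$$\|f_n\|_2^2\le m_X(C_n(\psi,V)).$$
Since $h_{\rm top}\ge0$, these inequalities give $\mathbf h_{\mathfrak{pd}}=h_{\rm top}$. Finally, by the isomorphism and Theorem 1,
$$\mathbf h_{\mathfrak{prob}}(\phi)=\mathbf h_{\mathfrak{pd}}(\widehat\phi)=h_{\rm top}(\widehat\phi)=h_{\rm alg}(\phi).\qquad\square$$

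This extends the Strong Bridge Theorem of [7, §6.4] for discrete torsion groups, which is given by $N\mapsto N^\perp$. Indeed, with counting measure on $G$, the uniform measure on a finite subgroup $N$ has norm $\log|N|$ and Fourier transform $1_{N^\perp}$.

The functors of [7, §7] cannot be used. There, $\mathfrak{lctop}(X)$ consists of the closed neighbourhoods under intersection, so all its elements are idempotent. The semigroup $\mathfrak{lcalg}(G)$ consists of the compact sets containing $0$ under addition. The set $\{0,1\}\subseteq\mathbb Z/3$ is not idempotent, so the two semigroups are not isomorphic even for the self-dual group $\mathbb Z/3$.

## 5. Proof of Theorem 4

In this section $X$ need not be unimodular. Let $Q=X/N$, with quotient map $q$, and write $\psi_N,\psi_Q$ for the induced endomorphisms. Normalise the left Haar measures so that Weil's formula holds:
$$\int_X\beta\,dm_X=\int_Q\beta^\flat\,dm_Q,\qquad \beta^\flat(q(x))=\int_N\beta(xh)\,dm_N(h).$$
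We use it for indicators of compact sets, and for $\beta\in C_c(X)$, in which case $\beta^\flat$ is continuous.

Put $a_n(\psi,V)=-\log m_X(C_n(\psi,V))$, and similarly for $\psi_N$ and $\psi_Q$. This quantity is non-decreasing in $n$. Define
$$\underline h(\psi)=\sup_V\liminf_{n\to\infty} \frac{a_n(\psi,V)}{n},$$
so that $0\le\underline h\le h_{\rm top}$.

**Lemma 8.** $\underline h(\psi)\ge\underline h(\psi_N)+\underline h(\psi_Q)$.

*Proof.* Let $B\subseteq N$ and $W\subseteq Q$ be compact neighbourhoods. Choose a compact neighbourhood $V\subseteq X$ with $q(V)\subseteq W$ and $V^{-1}V\cap N\subseteq B$. Then $q(C_n(\psi,V))\subseteq C_n(\psi_Q,W)$. If $x$ and $xh$ both lie in $C_n(\psi,V)$, with $h\in N$, then $h\in C_n(\psi_N,B)$. So Weil's formula gives
$$m_X(C_n(\psi,V))\le m_N(C_n(\psi_N,B))\;m_Q(C_n(\psi_Q,W)).$$
Apply $-\frac1n\log$, take lower limits, and take suprema over $B$ and $W$. $\square$

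**Lemma 9.** $h_{\rm top}(\psi)\le\underline h(\psi_N)+h_{\rm top}(\psi_Q)$.

*Proof.* Let $U\subseteq X$ be an open, relatively compact neighbourhood, and put $Z=\overline U\cap N$. Choose a symmetric compact neighbourhood $B$ in $N$ with $B^2\subseteq U$. Fix $\ell\ge1$.

*Step 1: covering one fibre.* Let $C=C_{\ell+1}(\psi_N,B)$. Choose a maximal family of pairwise disjoint translates $h_1C,\dots,h_MC$ with $h_j\in Z$. They lie in the compact set $ZB$, so
$$\log M\le\log m_N(ZB)+a_{\ell+1}(\psi_N,B).\tag{7}$$
By maximality, $Z\subseteq\bigcup_jh_jCC^{-1}$. Hence $Z$ lies in the open set
$$O=\bigcup_{j=1}^Mh_j\,C_{\ell+1}(\psi,U).$$

*Step 2: nearby fibres.* The compact set $q(\overline U\setminus O)$ does not contain the identity. So there is a compact neighbourhood $W\subseteq Q$ with
$$U\cap q^{-1}(W)\subseteq O.\tag{8}$$
Choose $\beta\in C_c(X)$ with $0\le\beta\le1_U$ and $\beta(1)>0$. After shrinking $W$, we have $\beta^\flat\ge c>0$ on $W$. For $k\ge1$, put
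$$E_k=U\cap q^{-1}\big(C_{k\ell}(\psi_Q,W)\big).$$
Weil's formula says that the image of the measure $\beta\,m_X$ under $q$ is $\beta^\flat m_Q$. Hence
$$m_X(E_k)\ge c\;m_Q(C_{k\ell}(\psi_Q,W)).\tag{9}$$

*Step 3: coding orbits.* For a word $(j_0,\dots,j_{k-1})\in\{1,\dots,M\}^k$, define elements of $N$ by
$$b_0=h_{j_0},\qquad b_{s+1}=\psi^\ell(b_s)\,h_{j_{s+1}}.$$
We claim that each $x\in E_k$ has a word such that
$$\psi^{s\ell}(x)=b_sy_s\quad\text{with } y_s\in C_{\ell+1}(\psi,U),\qquad 0\le s<k.\tag{10}$$
For $s=0$ this follows from (8). Suppose it holds for $s$, and $s+1<k$. Then $\psi^\ell(y_s)\in U$. Since $\psi^\ell(b_s)\in N$, we also have
$$q(\psi^\ell(y_s))=\psi_Q^{(s+1)\ell}(q(x))\in W.$$
By (8), $\psi^\ell(y_s)=h_{j_{s+1}}y_{s+1}$ for some $j_{s+1}$ and some $y_{s+1}\in C_{\ell+1}(\psi,U)$. This gives (10) for $s+1$ and proves the claim.

If $x,x'\in E_k$ have the same word, the factors $b_s$ cancel:
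$$\psi^{s\ell}(x^{-1}x')=y_s^{-1}y_s'\in C_{\ell+1}(\psi,U^{-1}U)\qquad(0\le s<k).$$
Thus $x^{-1}x'\in C_{k\ell}(\psi,U^{-1}U)$. So $E_k$ is covered by at most $M^k$ left translates of this set. With (9), we obtain
$$a_{k\ell}(\psi,U^{-1}U)\le k\log M+a_{k\ell}(\psi_Q,W)-\log c.$$

*Step 4: limits.* Since $a_n$ is non-decreasing, the upper limit of $a_n/n$ can be computed along multiples of $\ell$. Divide by $k\ell$, let $k\to\infty$, and use (7):
$$\limsup_{n\to\infty}\frac{a_n(\psi,U^{-1}U)}n\le\frac{\log m_N(ZB)+a_{\ell+1}(\psi_N,B)}{\ell}+h_{\rm top}(\psi_Q).$$
This holds for every $\ell$, and $Z$ and $B$ do not depend on $\ell$. The lower limit of the right-hand side as $\ell\to\infty$ is at most $\underline h(\psi_N)+h_{\rm top}(\psi_Q)$. The sets $U^{-1}U$ form a neighbourhood base, so the lemma follows. $\square$

*Proof of Theorem 4.* Lemma 9 with $N=X$ shows that $h_{\rm top}=\underline h$ for every endomorphism of every locally compact group. Lemmas 8 and 9 are therefore the two halves of the formula for $h_{\rm top}$.

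Now let $X$ be abelian. The annihilator $N^\perp\subseteq\widehat X$ is closed and $\widehat\psi$-invariant. Under the canonical isomorphisms $N^\perp\cong\widehat Q$ and $\widehat X/N^\perp\cong\widehat N$, the maps induced by $\widehat\psi$ are $\widehat{\psi_Q}$ and $\widehat{\psi_N}$. By Theorem 1 and the formula just proved,
$$h_{\rm alg}(\psi)=h_{\rm top}(\widehat\psi)=h_{\rm top}(\widehat{\psi_Q})+h_{\rm top}(\widehat{\psi_N})=h_{\rm alg}(\psi_Q)+h_{\rm alg}(\psi_N).\qquad\square$$
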